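\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machs}{\mathcal{M}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\one}{\mathbf{1}}

\title{A Simpler EPTAS for Unrelated Machines of Few Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

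\begin{document}

\maketitle

\begin{abstract}
Jansen and Maack gave efficient polynomial time approximation schemes (EPTAS) for minimizing the maximum load and for maximizing the minimum load on unrelated machines of $K$ types. Their running time is $2^{\Oh(K\log(K)\,\eps^{-1}\log^4(1/\eps))}+\poly(|I|)$. We give a short proof of this theorem. It rests on one observation: in a lexicographically smallest solution of a configuration program, the set of configurations in use is determined by its cardinality and its sum. The whole set can therefore be guessed by guessing one short vector. This holds for any set of admissible configurations, so configurations need not be sparsified or merged, and one argument serves both objectives. The only results we use without proof are flow integrality and the algorithm of Lenstra and Kannan. The proof also saves a factor $\log(1/\eps)$ in the exponent.
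\end{abstract}

\section{Introduction}

An instance of \emph{unrelated scheduling} has a set $\jobs$ of $n$ jobs and a set $\machs$ of $m$ machines, and the processing time of a job depends on the machine that runs it. A \emph{schedule} is a map $\sigma:\jobs\to\machs$. The \emph{load} of a machine is the total processing time of its jobs, and the largest load, called the \emph{makespan}, is to be minimized.

In this paper the machines come in $K$ \emph{types}. For each $t\in[K]=\{1,\dots,K\}$ the input specifies the number $m_t\geq 1$ of machines of type $t$, and for each job $j$ the rational time $p_{tj}\geq 0$ that $j$ takes on any of them.

\subparagraph{Santa Claus Problem.}
Here the input is the same, but the smallest load is to be maximized.

\paragraph{Basic Concepts.}
We write $|I|$ for the encoding length of the instance and $\Opt$ for its optimal value. A schedule is \emph{$\alpha$-approximate} if its value is at most $\alpha\Opt$ when minimizing, or at least $\Opt/\alpha$ when maximizing. A polynomial time approximation scheme (PTAS) finds a $(1+\eps)$-approximate schedule in polynomial time for each fixed $\eps\in(0,1/2]$. It is \emph{efficient} (an EPTAS) if it takes time $f(1/\eps)\poly(|I|)$. Logarithms are binary, and a factor $\log(K)$ in a running time stands for $\max\{1,\log K\}$. The \emph{support} $\supp(z)$ of a vector $z$ is the set of its non-zero coordinates.

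\paragraph{Related Work.}
For general unrelated scheduling, Lenstra, Shmoys and Tardos \cite{LST90} gave a $2$-approximation and proved that any ratio below $3/2$ is NP-hard to achieve. For constant $K$, approximation schemes were found by Bonifaci and Wiese \cite{BW12} and by Gehrke et al.\ \cite{GJKS16}. Jansen and Maack \cite[Theorem~1]{JM19} then obtained an EPTAS for both objectives with running time
\begin{equation}\label{eq:JM}
2^{\Oh(K\log(K)\,\eps^{-1}\log^4(1/\eps))}+\poly(|I|).
\end{equation}
Machine types are also covered by the framework of Kones and Levin \cite{KL18}, and by the integer cone algorithm of Jansen, Ohnesorge and Schumacher \cite{JOS26}, which is doubly exponential in the dimension.

Bounds like \eqref{eq:JM} are proved with a mixed integer linear program (MILP) whose integral variables count how often each \emph{configuration}, i.e., each way to fill a machine, is used. By a theorem of Eisenbrand and Shmonin \cite{ES06}, few of these variables have to be non-zero. Following Jansen \cite{Jan10}, one guesses which ones and solves the remaining MILP. Ignoring logarithms, this means guessing $1/\eps$ configurations of $1/\eps$ bits each, so the exponent is quadratic in $1/\eps$. The main difficulty is to make it nearly linear.

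Earlier proofs do this by reducing the number of configurations to choose from. Jansen and Maack use the theorem on thin solutions of Jansen, Klein and Verschae \cite{JKV20}. It needs integral sizes and treats simple and complex configurations separately, and its proof has to be adapted for the Santa Claus problem. Berndt et al.\ \cite{BBJMS23} use a different MILP, with columns of small norm, together with sharper support bounds. For the makespan they obtain the running time $2^{\Oh(K\log(K)\,\eps^{-1}\log^3(1/\eps)\log\log(1/\eps))}+\Oh(Kn)$, even if the machines of a type have different speeds.

For identical and uniformly related machines there are faster schemes based on discrepancy and on merging jobs \cite{JR18,BDJR22,Jan26}. They start from the number of jobs of each rounded size. With several types these numbers are not known in advance, since they depend on which type each job is assigned to.

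\paragraph{Results and Methodology.}
We prove the theorem of Jansen and Maack in a slightly stronger form.

\begin{theorem}\label{thm:main}
Unrelated scheduling and the Santa Claus problem with $K$ machine types each admit a deterministic EPTAS with running time
\[2^{\Oh(K\,\eps^{-1}\log^2(1/\eps)\log(K/\eps))}+\poly(|I|).\]
\end{theorem}

All hidden constants are absolute. Since $\log(K/\eps)=\Oh(\log(K)\log(1/\eps))$, this gives \eqref{eq:JM} with $\log^3$ in place of $\log^4$.

We keep all configurations and change the way they are guessed. Every part of a lexicographically smallest solution is itself lexicographically smallest for its own right-hand side. In particular, this is true for the part that contains each used configuration once. So it is enough to guess the right-hand side of this part, a vector of $\Oh(\eps^{-1}\log^2(1/\eps))$ bits, and to look up the configurations in a table. The same fact shows that few configurations are used. This argument (Lemma~\ref{lem:supports}) replaces both the support theorem and the theorem on thin solutions, and it needs no reformulation of the MILP.

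That parts of optimal solutions are optimal is a basic fact in the Gr\"obner basis approach to integer programming \cite{Stu96}, and the counting of subset sums in our proof is that of Eisenbrand and Shmonin \cite{ES06}. What we add, and have not seen elsewhere, is to enumerate the supports by their sums. The rest is a streamlined version of the framework of \cite{JM19}: a target value \cite{HS87}, geometric rounding, an MILP with integral configurations and fractional jobs, and rounding by flows. We measure small jobs in blocks of a fixed size, as Alon et al.\ \cite{AAWY98} do, and we round in the manner of Shmoys and Tardos \cite{ST93}. Small jobs then need neither constraints of their own nor a greedy phase.

Section~\ref{sec:basic} sets up and rounds the MILP, Section~\ref{sec:better} shows how to solve it quickly, and Section~\ref{sec:santa} treats the Santa Claus problem.

\section{Basic EPTAS}\label{sec:basic}

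We assume that $1/\eps$ is an integer and at least $8$, and we aim for the ratio $1+8\eps$. Replacing $\eps$ by $1/\lceil 8/\eps\rceil$ then gives the ratio $1+\eps$. No schedule uses more than $n$ machines, so we may assume $m_t\leq n$. We also assume $\Opt>0$, since otherwise it is optimal to put each job on a machine where it takes no time.

Let $p$ be the largest processing time on a machine that has load $\Opt$ in an optimal schedule. Then $p\leq\Opt\leq np$. Call the numbers $h\eps p_{tj}$ with $p_{tj}>0$ and $h\in[n/\eps]$ \emph{targets}. There are at most $Kn^2/\eps$ of them. Rounding $\Opt$ up and down to a multiple of $\eps p$ shows that
\begin{equation}\label{eq:targets}
\text{both $[\Opt,(1+\eps)\Opt]$ and $[(1-\eps)\Opt,\Opt]$ contain a target.}
\end{equation}

\begin{algorithm}\label{alg:basic}
Perform the following steps for each target $T$, and return the best schedule found.
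\begin{enumerate}
\item Give each job a rounded size and a weight for each type.
\item\label{step:solve} Solve the MILP below. If it is infeasible, go to the next target.
\item Spread the jobs fractionally over the machines and round them with a flow.
\end{enumerate}
\end{algorithm}

\paragraph{Simplification of the Input.}
Fix $T$ and replace each $p_{tj}$ by $\min\{p_{tj},2T\}$. A load that is below $2T$, either before or after this change, is not affected by it. Let
\[N=1+\lceil\log_{1+\eps}(2/\eps)\rceil=\Oh(\eps^{-1}\log(1/\eps)),\qquad
P=\{(1+\eps)^r\eps T : r=0,\dots,N-1\}.\]
The largest element of $P$ is at least $2T$. On type $t$, job $j$ gets the \emph{rounded size} and the \emph{weight}
\[\bar p_{tj}=\min\{q\in P: q\geq p_{tj}\},\qquad w_{tj}=\min\{1,\ p_{tj}/(\eps T)\}.\]
Thus a job with $p_{tj}\leq\eps T$ counts as a fraction of a job of size $\eps T$, and every other job has weight $1$. In both cases $p_{tj}\leq w_{tj}\bar p_{tj}\leq(1+\eps)p_{tj}$. Let $J_t(q)=\{j:\bar p_{tj}=q\}$.

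A \emph{fractional schedule} consists of numbers $\xi_{ij}\geq0$ with $\sum_{i\in\machs}\xi_{ij}=1$ for each job $j$. Schedules are the integral case. The \emph{profile} of a machine $i$ of type $t$ is the vector $a^{(i)}\in\RR^P$ with
\[a^{(i)}_q=\sum_{j\in J_t(q)}w_{tj}\,\xi_{ij}.\]
For $a\in\RR^P$ let $\size(a)=\sum_{q\in P}q\,a_q$. If machine $i$ has load $\ell_i$ in a schedule, then
\begin{equation}\label{eq:profile}
\ell_i\leq\size(a^{(i)})\leq(1+\eps)\ell_i,
\qquad\text{and}\qquad a^{(i)}_q\in\ZZ\ \text{ for all } q\neq\eps T.
\end{equation}

\paragraph{MILP.}
A \emph{configuration} is a vector in $\{0,\dots,1/\eps\}^P$. Let $\Conf$ be the set of configurations of size at most $(1+2\eps)T$. The variable $z_{C,t}\in\ZZ_{\geq0}$ counts the machines of type $t$ with configuration $C\in\Conf$, and the real variable $x_{j,t}\geq0$ is the share of job $j$ that goes to type $t$. The constraints are:
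\begin{align}
\sum_{C\in\Conf}z_{C,t}&=m_t &&\forall t\in[K] \label{eq:machines}\\
\sum_{t\in[K]}x_{j,t}&=1 &&\forall j\in\jobs \label{eq:jobs}\\
\sum_{j\in J_t(q)}w_{tj}\,x_{j,t}&\leq\sum_{C\in\Conf}C_q\,z_{C,t} &&\forall t\in[K],\ q\in P \label{eq:slots}
\end{align}

\begin{lemma}\label{lem:feasible}
If some schedule has makespan at most $T$, the MILP is feasible.
\end{lemma}
\begin{proof}
Round the profile of each machine $i$ up to $C^{(i)}=\lceil a^{(i)}\rceil$. This is a configuration, because $a^{(i)}_q\leq\ell_i/(\eps T)\leq1/\eps$. By \eqref{eq:profile}, only the entry for $\eps T$ can change, and so $\size(C^{(i)})\leq(1+\eps)T+\eps T$. Let $z_{C,t}$ count the machines $i$ of type $t$ with $C^{(i)}=C$, and let $x_{j,t}\in\{0,1\}$ indicate whether $j$ runs on type $t$. Then \eqref{eq:machines} and \eqref{eq:jobs} hold, and \eqref{eq:slots} is the sum of the inequalities $a^{(i)}_q\leq C^{(i)}_q$ over the machines of type $t$.
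\end{proof}

To solve the MILP we use the algorithm of Lenstra \cite{Len83} and Kannan \cite{Kan87}.

\begin{theorem}\label{thm:LK}
Given an MILP with $d$ integral variables and encoding length $L$, one can find a solution, or decide that there is none, in time $d^{\Oh(d)}\poly(L)$.
\end{theorem}

\paragraph{Rounding.}
We use flow integrality in the following form \cite{AMO93}. If a network with integral supplies and demands and with integral lower and upper bounds on its arcs has a feasible flow, then an integral feasible flow exists and can be found in polynomial time.

\begin{lemma}\label{lem:flow}
A fractional schedule can be turned into a schedule in polynomial time such that each entry of each profile changes by less than $1$.
\end{lemma}
\begin{proof}
Take a node $v_j$ with supply $1$ for each job $j$, and a sink $\omega$ with demand $n$. For each machine $i$, say of type $t$, and each $q\in P$, list the jobs of $J_t(q)$ as $j_1,\dots,j_h$ so that their weights satisfy $w_1\geq\dots\geq w_h$. Add a path $u_1\to\dots\to u_h\to\omega$ with new nodes $u_r$, and add the arcs $v_{j_r}\to u_r$. Sending $\xi_{ij_r}$ from $v_{j_r}$ to $u_r$ and on along the path gives a flow that meets all supplies and demands.

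Bound each arc by the floor and the ceiling of its flow, and compute an integral feasible flow. Each job sends its unit into the path of exactly one machine, and we assign it to that machine.

Consider the path for $i$ and $q$. Let $\delta_r$ be the change of the flow on the arc leaving $u_r$, so that $|\delta_r|<1$. With $\delta_0=w_{h+1}=0$, the entry $a^{(i)}_q$ changes by
\[\sum_{r=1}^h w_r(\delta_r-\delta_{r-1})=\sum_{r=1}^h(w_r-w_{r+1})\,\delta_r.\]
The coefficients $w_r-w_{r+1}$ are non-negative and sum to at most $1$. Hence the change is less than $1$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:schedule}
A solution of the MILP can be turned into a schedule with makespan at most $(1+3\eps)T$ in polynomial time.
\end{lemma}
\begin{proof}
By \eqref{eq:machines}, we can give each machine $i$ a configuration $C^{(i)}$ such that $z_{C,t}$ machines of type $t$ get $C$. Let $c_{t,q}$ be the right-hand side of \eqref{eq:slots}. For a machine $i$ of type $t$, put $\lambda_{i,q}=C^{(i)}_q/c_{t,q}$ if $c_{t,q}>0$, and $\lambda_{i,q}=1/m_t$ otherwise. In both cases $\lambda_{i,q}c_{t,q}=C^{(i)}_q$, and the $\lambda_{i,q}$ sum to $1$ over the machines of type $t$. So by \eqref{eq:jobs}, setting
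\[\xi_{ij}=\lambda_{i,q}\,x_{j,t}\qquad\text{for } j\in J_t(q)\]
defines a fractional schedule. Multiplying \eqref{eq:slots} by $\lambda_{i,q}$ shows that the profile of $i$ is at most $C^{(i)}$ in each entry.

Lemma~\ref{lem:flow} now gives a schedule with $a^{(i)}_q<C^{(i)}_q+1$ for all $i$ and $q$. For $q\neq\eps T$ both sides are integers, so $a^{(i)}_q\leq C^{(i)}_q$. Therefore $\ell_i\leq\size(a^{(i)})\leq\size(C^{(i)})+\eps T\leq(1+3\eps)T$.
\end{proof}

\paragraph{Analysis.}
By \eqref{eq:targets}, some target satisfies $\Opt\leq T\leq(1+\eps)\Opt$. For this target, Lemmas~\ref{lem:feasible} and~\ref{lem:schedule} yield a schedule with makespan at most $(1+3\eps)T\leq(1+5\eps)\Opt$. As $(1+3\eps)T<2T$, the bound also holds for the original processing times. The MILP has at most $K(1/\eps+1)^N$ integral variables, so Algorithm~\ref{alg:basic} is an EPTAS by Theorem~\ref{thm:LK}. It remains to speed up step~\ref{step:solve}.

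\section{Better Running Time}\label{sec:better}

In this section $\Conf$ may be any set of configurations. Let $A$ be the matrix with a column $(1,C)\in\ZZ^{1+N}$ for each $C\in\Conf$. If $z\in\ZZ_{\geq0}^{\Conf}$ is read as a multiset of configurations, then $Az$ consists of its cardinality and its sum. Put
\[M=(N+1)/\eps,\qquad s=\lceil4(N+1)\log M\rceil=\Oh(\eps^{-1}\log^2(1/\eps)).\]
The box $B=\{0,\dots,s\}\times\{0,\dots,s/\eps\}^P$ contains every sum of at most $s$ columns of $A$. Since $s/\eps+1\leq4M\log M+M<M^4$, we have
\begin{equation}\label{eq:box}
|\Conf|\leq|B|<M^{4(N+1)}\leq2^s.
\end{equation}

\begin{lemma}\label{lem:supports}
In time $2^{\Oh(s)}$ one can compute a family $\Fam$ of at most $2^s$ subsets of $\Conf$, each with at most $s$ elements, that has the following property. For every $z\in\ZZ_{\geq0}^{\Conf}$ there is a $z^*\in\ZZ_{\geq0}^{\Conf}$ with $Az^*=Az$ and $\supp(z^*)\in\Fam$.
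\end{lemma}
\begin{proof}
Fix an order of $\Conf$. Call a vector $b$ \emph{solvable} if $Az=b$ has a solution in $\ZZ_{\geq0}^{\Conf}$. The first row of $A$ allows only finitely many solutions, and we let $Z(b)$ be the lexicographically smallest one. For every integral vector $y$,
\begin{equation}\label{eq:hereditary}
0\leq y\leq Z(b)\ \text{ entrywise}\quad\Longrightarrow\quad y=Z(Ay).
\end{equation}
Indeed, otherwise $Z(b)-y+Z(Ay)$ would be a lexicographically smaller solution for $b$. We take
\[\Fam=\{\supp(Z(b)) : b\in B\text{ solvable}\}.\]
This family has at most $2^s$ members by \eqref{eq:box}. Each has at most $s$ elements, because the first entry of $b$ is at most $s$.

Given $z$, let $z^*=Z(Az)$ and $S=\supp(z^*)$. By \eqref{eq:hereditary}, the indicator vector of every $R\subseteq S$ satisfies $\one_R=Z(A\one_R)$. So $R$ is determined by $A\one_R$. If $S$ contained $s$ elements, their $2^s$ subsets would give $2^s$ different points of $B$, contradicting \eqref{eq:box}. Hence $|S|<s$. It follows that $A\one_S\in B$ and $S=\supp(Z(A\one_S))\in\Fam$.

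To compute $\Fam$, we tabulate $Z$ on $B$ in increasing order of the first entry. We have $Z(0)=0$. For $b\neq0$, consider the vectors $Z(b-(1,C))+\one_{\{C\}}$ for those $C\in\Conf$ for which $b-(1,C)$ is a solvable point of $B$. Each of them is a solution for $b$. If $b$ is solvable, then by \eqref{eq:hereditary} every $C\in\supp(Z(b))$ yields $Z(b)$ itself. So $b$ is solvable exactly if there is such a vector, and $Z(b)$ is the lexicographically smallest of them. The time needed is polynomial in $|B|$ and $|\Conf|$, and thus $2^{\Oh(s)}$.
\end{proof}

The vector $z_t=(z_{C,t})_{C\in\Conf}$ enters the constraints of the MILP only through $Az_t$. Replacing each $z_t$ by the vector $z_t^*$ from Lemma~\ref{lem:supports} therefore preserves feasibility. Hence the following procedure finds a solution whenever there is one.

\begin{algorithm}\label{alg:fast}
\leavevmode
\begin{enumerate}
\item Compute the family $\Fam$.
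\item For each $(S_1,\dots,S_K)\in\Fam^K$, delete all variables $z_{C,t}$ with $C\notin S_t$ and apply Theorem~\ref{thm:LK}. Return the first solution found.
\end{enumerate}
\end{algorithm}

We use it as step~\ref{step:solve} of Algorithm~\ref{alg:basic}. For each of the at most $Kn^2/\eps$ targets it solves at most $2^{Ks}$ programs. Each has at most $Ks$ integral variables and an encoding length polynomial in $|I|$ and $1/\eps$. The total running time is thus
\[(Ks)^{\Oh(Ks)}\poly(|I|)\leq 2^{\Oh(K\,\eps^{-1}\log^2(1/\eps)\log(K/\eps))}+\poly(|I|),\]
where we used $uv\leq u^2+v^2$. This proves Theorem~\ref{thm:main} for the makespan.

\section{The Santa Claus Problem}\label{sec:santa}

The algorithm is the same, except that the size bound for configurations and constraint~\eqref{eq:slots} change direction.

\paragraph{Preliminaries.}
If $\Opt=0$, every schedule is optimal. We therefore return an arbitrary schedule if $m>n$ or if no target succeeds, and we assume $m\leq n$ and $\Opt>0$ in the analysis. The targets are as before, and the argument for \eqref{eq:targets} applies unchanged. Cutting the processing times at $2T$ increases no load, and a load of at least $T$ remains at least $T$. Rounded sizes, weights and profiles are as in Section~\ref{sec:basic}.

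\paragraph{MILP.}
Now let $\Conf$ be the set of configurations of size at least $(1-\eps)T$, and replace ``$\leq$'' by ``$\geq$'' in \eqref{eq:slots}. Lemma~\ref{lem:supports} holds for any set of configurations, so Algorithm~\ref{alg:fast} solves this MILP within the same time bound.

\begin{lemma}\label{lem:santa-feasible}
If some schedule has minimum load at least $T$, the modified MILP is feasible.
\end{lemma}
\begin{proof}
Define configurations by $C^{(i)}_q=\min\{\lfloor a^{(i)}_q\rfloor,1/\eps\}$. If some entry of $C^{(i)}$ equals $1/\eps$, then $\size(C^{(i)})\geq T$. Otherwise $C^{(i)}=\lfloor a^{(i)}\rfloor$, and \eqref{eq:profile} gives $\size(C^{(i)})\geq\ell_i-\eps T\geq(1-\eps)T$. So $C^{(i)}\in\Conf$ and $a^{(i)}\geq C^{(i)}$. Defining $z$ and $x$ as in Lemma~\ref{lem:feasible} gives a solution.
\end{proof}

\paragraph{Rounding.}
Given a solution, construct the configurations $C^{(i)}$ and the fractional schedule as in the proof of Lemma~\ref{lem:schedule}. As \eqref{eq:slots} is reversed, the profile of machine $i$ is now at least $C^{(i)}$ in each entry. Lemma~\ref{lem:flow} gives a schedule with $a^{(i)}_q>C^{(i)}_q-1$ for all $i$ and $q$, and hence with $a^{(i)}_q\geq C^{(i)}_q$ for $q\neq\eps T$. By \eqref{eq:profile},
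\[\ell_i\geq\frac{\size(a^{(i)})}{1+\eps}\geq\frac{\size(C^{(i)})-\eps T}{1+\eps}\geq\frac{1-2\eps}{1+\eps}\,T\geq(1-3\eps)T.\]
By \eqref{eq:targets}, some target satisfies $(1-\eps)\Opt\leq T\leq\Opt$. Its MILP is feasible by Lemma~\ref{lem:santa-feasible}, and the resulting schedule has minimum load at least $(1-4\eps)\Opt\geq\Opt/(1+8\eps)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

For both objectives, guessing the sum of the distinct configurations in use is enough to make the exponent nearly linear in $1/\eps$. We close with two questions.

\paragraph{Better Running Times.}
The guessing costs only $2^{\Oh(Ks)}$, and the further factor $\log(K/\eps)$ in the exponent comes from Theorem~\ref{thm:LK} alone. Can the structure of the assignment constraints be used to avoid a general MILP solver while keeping the exponent nearly linear in $K$?

\paragraph{Other Variants.}
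Jansen and Maack also study uniform machine types and vector scheduling, which we have not treated. Lemma~\ref{lem:supports} uses only the dimension of the configurations and a bound on their entries. How much of those schemes does it simplify?

\end{document}
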